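\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Odd degree stretch factors and trace fields]{Odd degree stretch factors and trace fields of Abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every connected component of every stratum of Abelian differentials of genus~$g$, products of two affine multitwists realise every odd stretch factor degree $3\le d\le g$ and every totally real trace field of degree at most~$g$. This answers a question of Lanneau and Liechti, and determines all the degrees and all the trace fields that occur. Without the orientability of the foliations, we obtain the same results with $3g-3$ in place of~$g$. We also construct odd degree stretch factors in the Torelli group.
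\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov mapping class of the closed orientable surface $S_g$ of genus $g\ge2$ has two basic arithmetic invariants: its stretch factor $\lambda>1$, which is an algebraic unit, and its trace field $\Q(\lambda+\lambda^{-1})$. If the invariant foliations are orientable, the mapping class is represented by an affine map of a translation surface, and so it singles out a connected component of a stratum of Abelian differentials. We ask how this component constrains the degree of $\lambda$ and the trace field. For products of two multitwists, it turns out that only the genus matters.

\subsection*{Algebraic degrees of stretch factors}
Strenner~\cite{Strenner} showed that the degrees of stretch factors on $S_g$ are the even numbers from $2$ to $6g-6$ and the odd numbers from $3$ to $3g-3$. Lanneau and Liechti~\cite{LL} realised every even degree up to $2g$, and every trace field degree up to $g$, by products of two affine multitwists in every connected component of every stratum. They asked which odd degrees occur in a given component~\cite[Question~3]{LL}. Later they reached all even degrees up to $6g-6$ and all trace field degrees up to $3g-3$ in the Torelli group, and left open the existence of odd degrees there~\cite{LLT}.

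Less is known about the fields themselves. Pankau~\cite{Pankau} proved that every totally real field $K$ is the trace field of a product of multitwists on some surface. His construction turns a matrix of size $n\ge[K:\Q]$ into a surface of genus $n^2-n+1$.

\subsection*{Thurston--Veech's construction}
Let $\alpha=\bigcup\alpha_i$ and $\beta=\bigcup\beta_j$ be filling multicurves in minimal position, with geometric intersection matrix $X$. Choose positive integer \emph{weights} $a_i,b_j$ and put
\[
T_\alpha=\prod T_{\alpha_i}^{a_i},\quad T_\beta=\prod T_{\beta_j}^{b_j},\quad A=\mathrm{diag}(a_i),\quad B=\mathrm{diag}(b_j).
\]
Let $\nu$ be the Perron--Frobenius eigenvalue of $AXBX^\top$. By Thurston~\cite{Th} and Veech~\cite{Veech}, see also~\cite[\S2]{Pankau}, there is a flat structure in which $T_\alpha$ and $T_\beta$ are affine with derivatives $\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. A word in $T_\alpha,T_\beta$ whose derivative has trace $\tau$ with $|\tau|>2$ is pseudo-Anosov, and $\lambda+\lambda^{-1}=|\tau|$. In particular, $T_\alpha\circ T_\beta^{-1}$ is always pseudo-Anosov, with
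\begin{equation}\label{eq:trace}
\lambda+\lambda^{-1}=\nu+2.
\end{equation}

\subsection*{Main results}
In the following statements, $\cC$ is any connected component of any stratum of Abelian differentials of genus $g\ge2$. A \emph{product of two multitwists} is understood to be pseudo-Anosov, and each of its two factors may twist to the right or to the left.

\begin{thm}\label{thm:stretch}
The degrees of the stretch factors of products of two affine multitwists on surfaces in $\cC$ are exactly the even numbers from $2$ to $2g$ and the odd numbers from $3$ to $g$.
\end{thm}

The new part is the odd degrees, and it answers the question of Lanneau and Liechti. We deduce Theorem~\ref{thm:stretch} from two finer results. The first one prescribes the trace field itself, rather than its degree. It contains both main theorems of~\cite{LL}, and it lowers the genus in Pankau's theorem to the least value possible for orientable foliations.

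\begin{thm}\label{thm:trace}
A number field $K\subset\R$ is the trace field of a product of two affine multitwists on a surface in $\cC$ if and only if $K$ is totally real and $[K:\Q]\le g$. The product can be chosen with stretch factor of degree $2[K:\Q]$.
\end{thm}

\begin{thm}\label{thm:split}
For every $3\le d\le g$, some surface in $\cC$ carries a product of two affine multitwists for which $\Q(\lambda)=\Q(\lambda+\lambda^{-1})$ and this field has degree~$d$.
\end{thm}

The equality of the two fields is equivalent to the vanishing of the Sah--Arnoux--Fathi (SAF) invariant~\cite{CS,DS}. Earlier examples include those of Arnoux and Yoccoz~\cite{AY}, Calta and Schmidt~\cite{CS}, and Do and Schmidt~\cite{DS}. In all our constructions the weights can be taken divisible by any given integer $p$, so that both multitwists act trivially on $H_1(S_g;\Z/p)$. This gives the following.

\begin{cor}
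For $g\ge3$, every component $\cC$ carries pseudo-Anosov maps with vanishing SAF invariant. The examples of Theorems~\ref{thm:stretch}--\ref{thm:split} exist in every congruence subgroup $\mathrm{Mod}_g(p)$.
\end{cor}

\subsection*{Nonorientable foliations and the Torelli group}
The method also works when the foliations are not required to be orientable.

\begin{thm}\label{thm:general}
Let $g\ge2$.
\begin{enumerate}
\item Every totally real field $K\subset\R$ of degree at most $3g-3$ is the trace field of a product of two multitwists that lies in the Torelli group of $S_g$.
\item Every odd number $3\le d\le 3g-3$ is the degree of the stretch factor of a product of two multitwists on $S_g$.
\item If moreover $d\le 2g-3$, the product in \textup{(2)} can be chosen in the Torelli group.
\end{enumerate}
\end{thm}

Parts (1) and (2) are optimal, since a trace field in Thurston--Veech's construction lies in $\Q(\nu)$, which is totally real of degree at most $3g-3$. Together with~\cite{LLT}, part (2) shows that this construction attains every degree on Strenner's list. Part (3) provides the odd degrees in the Torelli group asked for in~\cite{LLT}, but not in the whole range. Note also that our odd degree examples all have the form $T_\alpha\circ T_\beta^{-1}$. We do not settle the following.

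\begin{que}
Do the odd degrees $2g-1\le d\le 3g-3$ occur in the Torelli group? Does Theorem~\ref{thm:split} hold with two multitwists of the same handedness?
\end{que}

\subsection*{Outline of the proof of the main results}
We fix the curves and solve for the weights.
\smallskip

\emph{Step 1) encode the weights.} To a weighted pair of multicurves we associate a rational function $F(t)$ whose largest zero is $\nu$.
\smallskip

\emph{Step 2) solve an inverse problem over $\Q$.} In each component we find a square-tiled surface on which $F$ can be prescribed, using rational weights. Clearing denominators multiplies $\nu$ by an integer and preserves the trace field. This proves Theorem~\ref{thm:trace}.
\smallskip

\emph{Step 3) make the extension split.} Clearing denominators usually destroys the property $\lambda\in\Q(\nu)$. We therefore give two of the curves the weights $s$ and $1/s$, and choose the other weights, independently of $s$, so that the eigenvalue equation reads $s=h(t)-1/(th(t))$ for a rational function $h$. The extension then splits after scaling the eigenvalue by $s^2$, and this scaling clears all denominators if $s$ is divisible enough.
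\smallskip

\emph{Step 4) specify $s$.} Hilbert's irreducibility theorem gives the degree.
\medskip

The inverse problems in Step 2 are classical: they are Stieltjes' continued fraction and the inverse problem for bordered diagonal matrices, see~\cite{GK,BG}. Our square-tiled surfaces are adapted from the stars and staircases of~\cite{LL}, and Step 4 also follows that paper. The main new ingredient is Step 3.

\section{A splitting criterion}\label{sec:criterion}

A \emph{rooted matrix} $(X,x)$ is a nonnegative rational matrix $X$, possibly without columns, together with a nonzero nonnegative rational vector $x$ indexed by its rows. The \emph{graph} of $X$ is the bipartite graph on the rows and columns with $X_{ij}$ edges between row $i$ and column $j$; we only use it for integer matrices. Given positive rational weights on the rows and columns, we define
\[
H(t)=tA^{-1}-XBX^\top,\qquad F(t)=\frac1{x^\top H(t)^{-1}x}\in\Q(t).
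\]
We call $F$ the \emph{function} of $(X,x)$. A single row of weight $a$ without columns, rooted at $x=1$, has the function $t/a$.

\begin{lem}\label{lem:rules}
The following properties hold.
\begin{enumerate}
\item If the graph of $X$ is connected, then $\nu$ is the largest zero of $F$.
\item Adding the column $mx$ with weight $b$ changes $F$ into $F-m^2b$.
\item Let $(X_1,x_1)$ be a second weighted rooted matrix, with function $F_1$. Add to $X\oplus X_1$ the column $(mx,x_1)$ with weight $b$, and root the result at $(x,0)$. Its function is
\[
F-m^2\frac{bF_1}{F_1-b}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_j$ be an orthonormal eigenbasis of $A^{1/2}XBX^\top A^{1/2}$, with eigenvalues $\nu_j$. Then $1/F=\sum_j\langle A^{1/2}x,v_j\rangle^2/(t-\nu_j)$. The Perron--Frobenius eigenvector is positive, hence not orthogonal to $A^{1/2}x$. This proves (1).

The Sherman--Morrison formula shows that replacing $H$ by $H-cxx^\top$, for any $c\in\Q(t)$, replaces $F$ by $F-c$. This proves (2). In (3), the Schur complement of the second diagonal block $H_1-bx_1x_1^\top$ is
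$H-m^2\bigl(b+\frac{b^2}{F_1-b}\bigr)xx^\top$, and the same formula applies.
\end{proof}

For a rooted matrix $(X,x)$ we write
\[
X^+=\begin{pmatrix}X&x\\0&1\end{pmatrix}.
\]
Give the new row the weight $a$ and the new column the weight $b$. By (3) with $F_1=t/a$, the function of $X^+$ rooted at $(x,0)$ is
\begin{equation}\label{eq:plus}
F(t)-\frac{bt}{t-ab}.
\end{equation}

For $k\ge0$, let $\cS_k$ be the set of all $F\in\Q(t)$ of the form
\begin{equation}\label{eq:form}
F(t)=\kappa t-\ell-\sum_{i=1}^k\frac{c_it}{t-y_i},
\end{equation}
where $\kappa,\ell,c_i,y_i$ are positive real numbers and the $y_i$ are distinct. The numbers $\kappa$ and $\ell$ are rational, and so are the $c_i$ if the $y_i$ are. By partial fractions and the intermediate value theorem, each of the following conditions on $F\in\Q(t)$ is equivalent to $F\in\cS_k$.
\begin{itemize}
\item[(a)] $F(t)\sim\kappa t$ at infinity with $\kappa>0$, $F(0)<0$, and $F$ has exactly $k$ finite poles, all simple, positive and with negative residue.
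\item[(b)] $F=\kappa\prod_{j=0}^k(t-\nu_j)/\prod_{i=1}^k(t-y_i)$ with $\kappa>0$ and $0<\nu_0<y_1<\nu_1<\dots<y_k<\nu_k$.
\item[(c)] $1/F=\sum_{j=0}^kw_j/(t-\nu_j)$ with all $w_j>0$ and distinct $\nu_j>0$.
\end{itemize}

\begin{defi}
A rooted matrix is \emph{$k$-universal} if its graph is connected and every $F\in\cS_k$ with rational poles is its function for some positive rational weights.
\end{defi}

Our criterion for the splitting of the extension is the following.

\begin{thm}\label{thm:criterion}
Let $d\ge3$ and $M\ge1$, and let $(X,x)$ be $k$-universal with $k=d-2$ or $k=d-1$. Then there are positive integer weights on $X^+$, all divisible by $M$, such that $\nu$ has degree $d$ and the solutions $\lambda$ of~\eqref{eq:trace} lie in $\Q(\nu)$.
\end{thm}

\begin{proof}
Let $r=\lfloor d/2\rfloor$. Choose rational numbers
\[
0\le y_1<z_1<y_2<\dots<y_r<z_r,\qquad y_r=1,
\]
with $y_1=0$ if $d$ is even and $y_1>0$ if $d$ is odd. This is possible since $d\ge3$. For $\kappa>0$, the function
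\[
\gamma(t)=\kappa\prod_{j=1}^r\frac{t-z_j}{t-y_j}
\]
has negative residues at its poles and positive derivative at its zeros. Put $\rho=1$ if $k=d-2$ and $\rho=2$ if $k=d-1$, and choose $\kappa\in\Q_{>0}$ so that the residue of $\gamma$ at $1$ is $-\rho$. We claim that
\[
F(t)=t\gamma(t)-\frac1{(t-1)^2\gamma(t)}
\]
belongs to $\cS_k$.

We check condition (a). At infinity, $F(t)\sim\kappa t$. The first term has a simple pole with negative residue at each $y_j\notin\{0,1\}$, and the second term, with its sign, has one at each $z_j$. For either parity of $d$, this gives $d-2$ poles. At $t=1$, both terms have a simple pole, and the total residue is $-\rho+1/\rho$. It is zero if $k=d-2$ and negative if $k=d-1$. Finally, $F(0)=-1/\gamma(0)<0$ if $d$ is odd, while $F(0)$ is the residue of $\gamma$ at $0$ if $d$ is even. This proves the claim.

The poles of $F$ are rational, so we can fix rational weights on $X$ with function $F$. Give the new row of $X^+$ the weight $1/s$ and the new column the weight $s$, for a positive integer $s$. By~\eqref{eq:plus} and Lemma~\ref{lem:rules}(1), the Perron--Frobenius eigenvalue $\theta$ is the largest zero of $F(t)-st/(t-1)$. This function lies in $\cS_{d-1}$ and has a pole at $1$, so $\theta>1$. With $h(t)=(t-1)\gamma(t)$, we obtain
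\begin{equation}\label{eq:key}
R(\theta)=s,\qquad\text{where}\quad R(t)=\frac{t-1}{t}F(t)=h(t)-\frac1{t\,h(t)}.
\end{equation}
The poles of $R$ are $0$, $\infty$ and the $d-2$ poles of $F$ different from $1$, and all are simple. Hence $R=P/Q$ with coprime $P,Q\in\Q[t]$ of degrees $d$ and $d-1$.

Let $N$ be a multiple of $M$ such that $N$ times any weight of $X$ is an integer divisible by $M$. The polynomial $P(t)-N^2uQ(t)$ is irreducible in $\Q[u,t]$, since it is linear in $u$ with coprime coefficients. By Hilbert's irreducibility theorem~\cite[Chapter~9]{Lang}, it stays irreducible in $\Q[t]$ for infinitely many positive integers $u$. Fix one and let $s=N^2u$. Then $\theta$ has degree~$d$.

Now multiply all row weights of $X^+$ by $sN$ and all column weights by $s/N=Nu$. The new row gets the weight $N$, and all weights become integers divisible by $M$. The Perron--Frobenius eigenvalue becomes $\nu=s^2\theta$. Squaring~\eqref{eq:key} and multiplying by $\theta$ gives
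\[
\nu+2=\theta h(\theta)^2+\frac1{\theta h(\theta)^2}.
\]
Thus $\lambda^{\pm1}=\theta h(\theta)^2\in\Q(\theta)=\Q(\nu)$.
\end{proof}

\begin{remark}
Take $d=3$, $h(t)=(t-1-w)/w$ and $s=1$. The function $F$ is realised by a path, and the graph of $X^+$ is then a path with the six weights $1,1,w,1,1,w$. The stretch factor is a root of $\lambda^3-(2w+4)\lambda^2+(w+4)\lambda-1$. For $w=1$ this is the known example on the double heptagon, see~\cite{LLT}. For $w\ge2$ these are the polynomials that Do and Schmidt~\cite{DS} found in $\cH^{\mathrm{hyp}}(2,2)$.
\end{remark}

Universality also lets us prescribe the trace field.

\begin{prop}\label{prop:field}
Let $(X,x)$ be $k$-universal, let $M\ge1$, and let $K\subset\R$ be totally real of degree at most $k+2$. Then there are positive integer weights on $X^+$, all divisible by $M$, such that $\nu>4$ is a totally positive generator of $K$ and neither $\nu(\nu+4)$ nor $\nu(\nu-4)$ is a square in $K$.
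\end{prop}

\begin{proof}
The real embeddings map $K$ onto a dense subset of $\R^{[K:\Q]}$. So there is a $\theta\in K$ whose images under these embeddings are positive and distinct, with $\theta$ itself the largest. Multiply its minimal polynomial by linear factors with small positive rational roots, to get a monic $\chi\in\Q[t]$ with $k+2$ distinct positive roots, the largest being $\theta$. Choose rational numbers $y_0<\dots<y_k$ separating these roots. By (b) and~\eqref{eq:form},
\[
\frac{\chi(t)}{\prod_{i=0}^k(t-y_i)}=F(t)-\frac{c_0t}{t-y_0},
\]
where $c_0\in\Q_{>0}$, and $F\in\cS_k$ has rational poles. Realise $F$ on $X$ and take $b=c_0$, $a=y_0/c_0$ in~\eqref{eq:plus}. This gives rational weights on $X^+$ with Perron--Frobenius eigenvalue $\theta$.

Choose an integer $N$ so that $N$ times any weight is an integer divisible by $M$. Let $p$ be a large prime and $\mathfrak p$ a prime of $K$ above it, so that $v_{\mathfrak p}(p)=1$ and $v_{\mathfrak p}(2)=v_{\mathfrak p}(N^2\theta)=0$. Multiply the row weights by $N$ and the column weights by $Np$. Then $\nu=N^2p\theta>4$, and $\nu(\nu\pm4)$ has valuation one at $\mathfrak p$.
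\end{proof}

The numbers $\nu(\nu+4)$ and $\nu(\nu-4)$ are the discriminants of the derivatives of $T_\alpha\circ T_\beta^{-1}$ and $T_\alpha\circ T_\beta$. So both products have trace field $K$ and a stretch factor of degree $2[K:\Q]$.

\section{Strata of Abelian differentials}\label{sec:strata}

In this section we treat one component of each stratum $\cH(k_1,\dots,k_m)$ of genus $g\ge3$. The remaining components, and genus two, are treated in~\S\ref{sec:cc}.

A square-tiled surface decomposes into horizontal and vertical annuli of width one square, which we call \emph{rows} and \emph{columns}. Their core curves form multicurves $\alpha$ and $\beta$, and $X_{ij}$ counts the squares common to a row and a column. The flat structure of Thurston--Veech's construction is obtained by changing the heights of the rows and the widths of the columns. It is therefore a translation surface in the same connected component. A square-tiled surface is \emph{rooted} if one row $\alpha_0$ is chosen, and we then let $x$ be the corresponding basis vector.

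\subsection{Constructing a surface}\label{sec:construct}
Let $D=\R^2/(\Z\times2\Z)$ be the torus made of two squares, one above the other. Let $e$ be a vertical edge of a square-tiled surface. Slit the surface along $e$, slit $D$ along a vertical edge, and glue the slits crosswise. We call this \emph{attaching a handle along $e$}. It has the following effects.
\begin{itemize}
\item The row containing $e$ gains one square. This square lies in a new column of two squares, and the second square forms a new row. If $e$ lies in the root, the intersection matrix becomes $X^+$.
\item The two vertices of $D$ are merged with the ends of $e$. So the order of each endpoint of $e$ grows by one, or by two if the endpoints coincide. The genus grows by one.
\item All vertical edges of the two new squares have the same endpoints as $e$. In particular, we can attach any number of handles ``along $e$'' in the same row.
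\end{itemize}
Exchanging the two directions, we can also attach a handle along a horizontal edge. Vertices of order zero are allowed in intermediate steps.
\smallskip

\emph{Strata with some $k_j\ge2$.} Number the zeros so that the odd orders are $k_1,\dots,k_{2l}$. Start with the torus $\R^2/(m\Z\times\Z)$, rooted at its only row. It has vertices $P_1,\dots,P_m$, and a closed vertical edge at each of them. Attach one handle along the horizontal edge $P_{2i-1}P_{2i}$ for each $1\le i\le l$. Then attach $\lfloor k_j/2\rfloor$ handles along the vertical edge at $P_j$, for each $j$. Now $P_j$ has order $k_j$, and we have used $g-1$ handles.
\smallskip

\emph{The principal stratum.} Start with a root row of $2g-2$ squares, and glue the top of each square to the bottom of the next one, cyclically. This is a torus with a single column, and its vertical edges form a cycle through all $2g-2$ vertices. Attach a handle along every second edge of this cycle. All vertices become simple zeros, and again we have used $g-1$ handles.
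\smallskip

In both cases, the last handle is attached along a vertical edge of the root.

\subsection{Calculating the function}
We call a rooted square-tiled surface a \emph{star} if removing the root from its graph leaves a disjoint union of paths with simple edges, each path is joined to the root at one end only (by any number of edges), and at least one path is a single vertex. Single vertices are called \emph{leaves}. A path with $n\ge2$ vertices is a \emph{leg of length $n$}.

The surfaces of~\S\ref{sec:construct} are stars with $g-1$ legs. A handle along a vertical edge of the root adds a leg of length two, and a handle along a horizontal edge turns a leaf into a leg of length three. In the first construction, $m-l\ge1$ leaves remain.

The next lemma is one step of Stieltjes' continued fraction.

\begin{lem}\label{lem:stieltjes}
Let $\Phi=\ell+\sum_{i=1}^kc_it/(t-y_i)\in\Q(t)$, with $k\ge1$, $\ell\ge0$, $c_i>0$ and distinct $y_i>0$. Then $\Phi=bF_1/(F_1-b)$ for some $b\in\Q_{>0}$ and $F_1\in\Q(t)$. If $\ell>0$, then $F_1\in\cS_{k-1}$. If $\ell=0$, then $F_1$ has the form~\eqref{eq:form} with $k-1$ poles, except that $F_1(0)=0$.
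\end{lem}

\begin{proof}
Let $b=\Phi(\infty)>\ell$. The function $\Phi-b=\sum c_iy_i/(t-y_i)$ has exactly $k-1$ finite zeros, one between any two consecutive $y_i$, and its derivative there is negative. Hence $F_1=b+b^2/(\Phi-b)$ has $k-1$ simple positive poles with negative residues, and grows like a positive multiple of $t$. Moreover $F_1(0)=-b\ell/(b-\ell)$.
\end{proof}

\begin{lem}\label{lem:star}
A star with $r$ legs, all of length two or three, is $k$-universal for $1\le k\le r$. A star with one leg of length four and $r-1$ legs of length two is $k$-universal for $2\le k\le r+1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rules}, the function of a star is $t/a_0$ minus one contribution for each leaf and each leg. A leaf can contribute any $\ell\in\Q_{>0}$. A leg contributes a fixed square times $bF_1/(F_1-b)$, where $F_1$ is the function of the leg without its first vertex. For length two, three and four, $F_1$ is an arbitrary function of the form
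\[
\kappa t,\qquad \kappa t-\ell,\qquad \kappa t-\frac{ct}{t-y},
\]
respectively, with positive rational parameters. By Lemma~\ref{lem:stieltjes}, the leg can therefore contribute any function of the form
\[
\frac{ct}{t-y},\qquad \ell+\frac{ct}{t-y},\qquad \frac{c_1t}{t-y_1}+\frac{c_2t}{t-y_2}\quad(y_1\ne y_2),
\]
respectively, with positive rational parameters.

Let $F$ be as in~\eqref{eq:form}, with rational poles, and put $a_0=1/\kappa$. Assign one pole to each leg of length two or three, and two distinct poles to the leg of length four, so that every pole is used. Divide each $c_i$ equally among the legs using $y_i$. Divide $\ell$ equally among the leaves and the legs of length three. The resulting weights realise $F$.
\end{proof}

\subsection{Main results for strata}
We record how the pieces fit together.

\begin{lem}\label{lem:reduction}
Let $O\in\cC$ be obtained from a rooted square-tiled surface $O'$ by attaching a handle along a vertical edge of the root.
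\begin{enumerate}
\item If $O'$ is $(g-2)$-universal, then the existence part of Theorem~\ref{thm:trace} holds for $\cC$.
\item If $d\ge3$ and $O'$ is $(d-2)$-universal or $(d-1)$-universal, then Theorem~\ref{thm:split} holds for $\cC$ and $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The intersection matrix of $O$ is $X^+$, where $X$ is that of $O'$. Apply Proposition~\ref{prop:field} or Theorem~\ref{thm:criterion}, and take $T_\alpha\circ T_\beta^{-1}$.
\end{proof}

Let $O$ be a surface from~\S\ref{sec:construct}, and let $O'$ be the surface before the last handle is attached. Then $O'$ is a star with $g-2$ legs, so it is $k$-universal for $1\le k\le g-2$. Thus the existence part of Theorem~\ref{thm:trace}, and Theorem~\ref{thm:split} for all $3\le d\le g$, hold for the component containing $O$.

\section{Connected components of strata}\label{sec:cc}

\subsection{Classification of connected components of strata}
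We use the classification of Kontsevich and Zorich~\cite{KZ}. Each of $\cH(2g-2)$ and $\cH(g-1,g-1)$ has a hyperelliptic component. It consists of the hyperelliptic surfaces, where in the second stratum the involution must exchange the two zeros. For $g=2$ there are no other components. For $g\ge3$, the rest of a stratum is connected if some $k_j$ is odd. If all $k_j$ are even, it has one component of spin $1$ and, when $g\ge4$, one component of spin $0$.

When all $k_j$ are even, there is a quadratic form $q$ on $H_1(S_g;\Z/2)$ with $q(u+v)=q(u)+q(v)+u\cdot v$, which takes the value $1$ on the core curve of every cylinder. The spin is $\sum q(u_i)q(v_i)\bmod2$, for any symplectic basis $(u_i,v_i)$, see~\cite[\S3.1]{KZ}.

\begin{remark}\label{rk:nonhyp}
In a hyperelliptic component, the involution preserves every maximal cylinder and has exactly two fixed points in its interior~\cite[\S4.1]{LL}. Suppose that all vertices of a square-tiled surface are zeros, so that its rows and columns are maximal cylinders. If a column meets the root in exactly one square, the centre of that square must be fixed. Hence a surface with three such columns is not in a hyperelliptic component.
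\end{remark}

\subsection{Non hyperelliptic components with an odd order or spin $1$}\label{sec:spin1}
The principal stratum is connected. In any other stratum, all the leaves and legs of the surface from~\S\ref{sec:construct} meet the root once, and there are at least $g\ge3$ of them. By Remark~\ref{rk:nonhyp}, the surface is not in a hyperelliptic component.

To compute the spin, consider more generally a star of genus $g$ with even orders and $g-1$ legs of length two. Let $\beta_i$ and $\alpha_i$ be the column and the row of the $i$th leg, and let $\beta_i$ meet the root $m_i$ times. Suppose that some leaf $\beta_0$ meets the root once. Then
\[
\Bigl(\alpha_0+\sum m_i\alpha_i,\ \beta_0\Bigr),\qquad(\alpha_i,\beta_i)\quad(1\le i\le g-1)
\]
is a symplectic basis modulo two, and the spin equals
\begin{equation}\label{eq:spin}
1+\sum m_i+(g-1)\pmod2.
\end{equation}
For the surface of~\S\ref{sec:construct} with even orders, all $m_i$ equal $1$, and the spin is $1$. So~\S\ref{sec:strata} covers all non hyperelliptic components except those of spin $0$.

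\subsection{Non hyperelliptic components of spin $0$, $m>1$}\label{sec:spin0}
Here $g\ge4$ and all $k_j$ are even. Take a root row of squares numbered $1,\dots,m+1$, and a second row consisting of one square numbered $0$. Glue the top of $1$ to the bottom of $2$, the top of $2$ to the bottom of $0$, and the top of $0$ to the bottom of $1$. Glue the top of every other square to its own bottom.

This surface has $m$ vertices $P_1,\dots,P_m$, and the right side of the square $j+1$ is a closed vertical edge at $P_j$. The vertices $P_1$ and $P_m$ are simple zeros, joined by the edge between the squares $1$ and $2$. The others are regular. Attach one handle along the edge between $1$ and $2$. Then attach $k_j/2$ handles along the closed edge at $P_j$ for $1<j<m$, and $k_j/2-1$ handles for $j=1,m$.

We obtain a star in $\cH(k_1,\dots,k_m)$ with $m-1$ leaves and $g-1$ legs of length two. One leg meets the root twice, and all the other legs and leaves meet it once. By~\eqref{eq:spin} the spin is $0$, and by Remark~\ref{rk:nonhyp} the component is not hyperelliptic. Before the last handle is attached, the surface is a star with $g-2$ legs. So Lemmas~\ref{lem:star} and~\ref{lem:reduction} apply as in~\S\ref{sec:strata}.

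\subsection{The non hyperelliptic component of $\cH(2g-2)$ of spin $0$}\label{sec:minimal}
Again $g\ge4$. Start with the one-square torus, with root $\alpha_0$ and column $\beta_0$. Attach a handle $(\beta_1,\alpha_1)$ along its vertical edge, then a handle $(\beta_2,\alpha_2)$ along the vertical edge of the row $\alpha_1$. Finally attach $g-3$ handles $(\beta_i,\alpha_i)$, $3\le i\le g-1$, along vertical edges of the root.

The result lies in $\cH(2g-2)$. It is not in the hyperelliptic component, because $\beta_0,\beta_1,\beta_3$ each meet the root once. A symplectic basis modulo two is
\[
(\alpha_0+\dots+\alpha_{g-1},\beta_0),\qquad(\alpha_1+\alpha_2,\beta_1),\qquad(\alpha_i,\beta_i)\quad(2\le i\le g-1),
\]
so the spin is $g+0+(g-2)\equiv0$.

Before the last handle is attached, we have a star with one leg of length four and $g-4$ legs of length two. It is $k$-universal for $2\le k\le g-2$. Lemma~\ref{lem:reduction} applies, with $k=d-2$ for $d\ge4$ and $k=d-1$ for $d=3$.

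\subsection{The hyperelliptic components}\label{sec:hyp}
Let $R_n$ be a single row of $n$ squares, with the top of the $i$th square glued to the bottom of the $(n+1-i)$th. It has genus $g_0=\lceil n/2\rceil$. It has one vertex of order $2g_0-2$ if $n$ is odd, and two vertices of order $g_0-1$ if $n$ is even. Let $e$ be the edge formed by the vertical sides of the rectangle $[0,n]\times[0,1]$. If $n$ is even, $e$ joins the two vertices.

The rotation by $\pi$ of this rectangle induces an involution that reverses $e$. It fixes the centre of the rectangle, the midpoint of $e$, the midpoints of the $n$ horizontal edges and, if $n$ is odd, the vertex. These are $2g_0+2$ points, so the involution is hyperelliptic.

Put $R_{n,0}=R_n$. Let $R_{n,j+1}$ be obtained from $R_{n,j}$ by attaching a handle along $e$ if $j=0$, and along the vertical edge of the newest row otherwise. We root each $R_{n,j}$ at its newest row.

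The torus $D$ has an involution with derivative $-I$ that reverses both vertical edges and has four fixed points. At each step it fits together with the involution already constructed, and only the two fixed points at the midpoints of the slits are lost. So the number of fixed points grows by two while the genus grows by one. If there are two vertices, they remain exchanged. Hence $R_{n,j}$ has genus $g=g_0+j$, and it lies in $\cH^{\mathrm{hyp}}(2g-2)$ for odd $n$ and in $\cH^{\mathrm{hyp}}(g-1,g-1)$ for even $n$.

\begin{lem}
Every $F\in\cS_j$ is the function of $R_{n,j}$ for some positive rational weights.
\end{lem}

\begin{proof}
For $j=0$ this follows from Lemma~\ref{lem:rules}(2). For $j\ge1$, write $F=\kappa t-\Phi$. By Lemma~\ref{lem:stieltjes}, $\Phi=bF_1/(F_1-b)$ with $F_1\in\cS_{j-1}$. By induction, $F_1$ is realised on $R_{n,j-1}$. Give the new row the weight $1/\kappa$ and the new column the weight $b$, and apply Lemma~\ref{lem:rules}(3).
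\end{proof}

Given $2\le d\le g$, take $n=2(g-d)+1$ or $n=2(g-d)+2$. Then $O=R_{n,d-1}$ lies in the corresponding hyperelliptic component of genus $g$, and $O'=R_{n,d-2}$ is $(d-2)$-universal. So Lemma~\ref{lem:reduction} applies, with $d=g$ for its first part.

\begin{proof}[Proof of Theorems~\ref{thm:stretch}, \ref{thm:trace} and~\ref{thm:split}]
Sections~\ref{sec:spin1}--\ref{sec:hyp} cover all components. This proves Theorem~\ref{thm:split} and the existence part of Theorem~\ref{thm:trace}. Conversely, the trace field of a translation surface of genus $g$ has degree at most $g$~\cite{GJ,KS}, and it is totally real if the surface has two transverse affine multitwists~\cite{HL}. This completes Theorem~\ref{thm:trace}.

Totally real fields exist in every degree, so Theorem~\ref{thm:trace} gives the even degrees in Theorem~\ref{thm:stretch}. Theorem~\ref{thm:split} gives the odd ones. No other degrees occur, since $\lambda$ has degree one or two over the trace field, and a unit greater than one is irrational.
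\end{proof}

\section{Nonorientable foliations and the Torelli group}

In this section we prove Theorem~\ref{thm:general}. Let $U_k$ be the $k\times k$ matrix with entries $1$ on and above the diagonal and $0$ below. We root it at $\mathbf1=(1,\dots,1)$, so that $U_k^+=U_{k+1}$.

\begin{lem}\label{lem:triangular}
Every $F\in\cS_k$ is the function of $(U_{k+1},\mathbf1)$ for some positive rational weights.
\end{lem}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$ and $F$ as in~\eqref{eq:form}, the function $F+\ell=t\bigl(\kappa-\sum c_i/(t-y_i)\bigr)$ vanishes at $0$, once between any two consecutive poles, and once beyond the largest pole. Its derivative at these points is positive. By (c),
\[
\frac1{F+\ell}=\frac at+\frac1{F_1},\qquad a\in\Q_{>0},\quad F_1\in\cS_{k-1}.
\]
Realise $F_1$ on $U_k$. Adding a zero row of weight $a$, and extending the root by a $1$, changes the function into $F+\ell$. Adding the column $\mathbf1$ with weight $\ell$ then gives $U_{k+1}$ and the function $F$.
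\end{proof}

\subsection{Constructing the multicurves}
We realise these matrices, up to rescaling rows and columns, on a closed surface. The idea of adding curves one at a time, with proportional intersection numbers, is also used in~\cite{LLT}.

\begin{lem}\label{lem:flag}
Let $n=3g-3$ with $g\ge2$, or $n=2g-3$ with $g\ge3$. There are multicurves $\alpha,\beta$ on $S_g$, with $n$ components each, such that:
\begin{enumerate}
\item $X_{ij}=p_iq_j$ for $i\le j$ and $X_{ij}=0$ for $i>j$, where $p_i,q_j\in\Q_{>0}$;
\item $\alpha_1$ and $\beta$ fill $S_g$;
\item all algebraic intersection numbers between the components vanish, and if $n=2g-3$ all components are separating.
\end{enumerate}
\end{lem}

\begin{proof}
We build surfaces $\Sigma_1,\dots,\Sigma_n=S_g$, where $\Sigma_k$ carries the curves $\alpha_i,\beta_i$ with $i\le k$. The \emph{pieces} of $\Sigma_k$ are the components obtained by cutting along $\beta_1,\dots,\beta_k$. We maintain the following property.
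\begin{itemize}
\item[$(*)$] Every piece that contains a boundary circle of $\Sigma_k$ is a pair of pants with a cuff on $\beta_k$.
\end{itemize}
We pass from $\Sigma_{k-1}$ to $\Sigma_k$ by one of three moves.
\begin{itemize}
\item[(P)] Glue a pair of pants to a boundary circle.
\item[(G)] Glue together two boundary circles that lie in different pieces.
\item[(T)] Glue a one-holed torus to a boundary circle.
\end{itemize}
The seam is $\alpha_k$. Let $W_k$ be the union along $\alpha_k$ of the two parts adjacent to it, each being a piece of $\Sigma_{k-1}$ or the newly glued surface. It is a four-holed sphere for (P) and (G), and a two-holed torus for (T). We choose $\beta_k\subset W_k$ so that $\alpha_k$ and $\beta_k$ fill $W_k$. In a four-holed sphere, we are free to prescribe how $\beta_k$ pairs up the four cuffs. For (T), we take the image of $\alpha_k$ under a high power of a pseudo-Anosov map of $W_k$, so that $\beta_k$ bounds a one-holed torus. Property $(*)$ holds whenever all boundary circles of $\Sigma_k$ lie in $W_k$.

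For $n=3g-3$, let $\Sigma_1=W_1$ be a four-holed sphere filled by two curves $\alpha_1,\beta_1$. Apply the moves
\[
\mathrm G,\ (\mathrm P,\mathrm G,\mathrm P)^{g-2},\ \mathrm G.
\]
The numbers of boundary circles are $4,2,(3,1,2)^{g-2},0$. When there are exactly two, we choose $\beta_k$ so that they lie in the same piece, except for $k=n-1$, where we put them in different pieces. Four or three circles automatically lie in exactly two pieces. So every move is possible, and all boundary circles of $\Sigma_k$ lie in $W_k$.

For $n=2g-3$, let $\Sigma_1=W_1$ be a two-holed torus filled by two curves $\alpha_1,\beta_1$ that each bound a one-holed torus. Apply the moves
\[
\mathrm T,\ (\mathrm P,\mathrm T)^{g-3},\ \mathrm T,
\]
and after each move (P) put the two boundary circles in the same piece. Again all boundary circles of $\Sigma_k$ lie in $W_k$. In both cases $\Sigma_n$ is closed of genus $g$.

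\emph{Proof of (1).} Represent all curves by geodesics of a hyperbolic metric on $S_g$. Clearly $X_{ij}=0$ for $i>j$, and $X_{kk}\ge2$ because $\alpha_k$ separates $W_k$. Let $e_k\in\{1,2\}$ be the number of pieces of $\Sigma_{k-1}$ in $W_k$. We claim that for every $j<k$ and every simple closed geodesic $c$ in the interior of $W_k$,
\begin{equation}\label{eq:waves}
i(\alpha_j,c)=\tfrac12\,e_k\,i(\alpha_k,c)\,X_{j,k-1}.
\end{equation}
We argue by induction on $k$. The earlier cases of the claim show that $X_{j,1}\le\dots\le X_{j,k-1}$. Let $Y$ be a piece of $\Sigma_{k-1}$ in $W_k$. One cuff of $Y$ lies on $\alpha_k$. By $(*)$, a second cuff lies on $\beta_{k-1}$, and it contains $u=X_{j,k-1}$ points of $\alpha_j$. The third cuff lies on some $\beta_l$ with $l<k$ or on the boundary of $\Sigma_{k-1}$, so it contains $v\le u$ points of $\alpha_j$. As $\alpha_j$ is simple and misses $\alpha_k$, it meets $Y$ in $v$ arcs from the second cuff to the third, and $(u-v)/2$ arcs from the second cuff to itself.

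The curve $c$ meets $Y$ in $i(\alpha_k,c)/2$ arcs from the first cuff to itself. These arcs form no bigons with the arcs of $\alpha_j$ and end on a different cuff, so they intersect them minimally. Each of them therefore crosses an arc of the first kind once and an arc of the second kind twice, which makes $u$ points in total. This proves~\eqref{eq:waves}. Taking $c=\beta_k$ gives (1), with $q_k=\prod_{l=2}^k(e_lX_{ll}/2)$ and $p_k=X_{kk}/q_k$.

\emph{Proof of (2).} An essential simple closed curve disjoint from $\beta$ is either isotopic to some $\beta_k$, or is a nonperipheral curve in a one-holed torus bounded by some $\beta_k$. In the first case it meets $\alpha_1$ by (1). In the second case it meets $\alpha_k$, because $\alpha_k$ and $\beta_k$ fill $W_k$. If $k>1$, it then meets $\alpha_1$ by~\eqref{eq:waves}.

\emph{Proof of (3).} For $n=3g-3$, each $W_k$ is planar, so $\beta_k$ is homologous to a combination of cuffs of $W_k$. These are curves $\beta_j$ with $j<k$ or $\alpha_j$ with $j>k$. By induction, all classes $[\beta_k]$ lie in the span of the $[\alpha_i]$, which is isotropic. For $n=2g-3$, no move (G) occurs, and each of $\alpha_k,\beta_k$ bounds a subsurface containing no boundary circle of $\Sigma_k$. So all these curves are separating.
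\end{proof}

\subsection{Main results for $S_g$}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the curves of Lemma~\ref{lem:flag}, and let $3\le d\le n$. Keep only $\alpha_1,\dots,\alpha_d$, and keep all of $\beta$. These multicurves still fill. For weights $a_i,b_j$, the matrix $AXBX^\top$ is conjugate to the corresponding matrix of $U_d$ with the weights
\[
\tilde a_i=p_i^2a_i,\qquad\tilde b_j=q_j^2b_j\quad(j<d),\qquad\tilde b_d=\sum_{j\ge d}q_j^2b_j.
\]
There is an integer $M$ such that all weights on $U_d$ divisible by $M$ arise in this way from positive integers $a_i,b_j$. Moreover $U_d=U_{d-1}^+$, and $U_{d-1}$ is $(d-2)$-universal by Lemma~\ref{lem:triangular}.

Theorem~\ref{thm:criterion} now gives weights for which $T_\alpha\circ T_\beta^{-1}$ has a stretch factor of degree $d$. For $n=3g-3$, this proves (2). For $n=2g-3$, all curves are separating, so the product lies in the Torelli group. This proves (3).

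For (1), take $d=n=3g-3$. Proposition~\ref{prop:field} gives weights for which $\nu$ is a totally positive generator of $K$. By Lemma~\ref{lem:flag}(3), the actions of $T_\alpha$ and $T_\beta$ on homology commute. Hence
\[
f=T_\alpha\circ\bigl(T_\beta\circ T_\alpha^{-1}\circ T_\beta^{-1}\bigr)
\]
is a product of two multitwists that lies in the Torelli group. Its derivative has trace $2+\nu^2$, so $f$ is pseudo-Anosov with trace field $\Q(\nu^2)$. The conjugates of $\nu$ are positive, so their squares are distinct, and $\Q(\nu^2)=K$.
\end{proof}

\end{document}
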